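# Optimal recovery of the spatial layout of a random field from shuffled noisy observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pixels, sensors and biological samples are often recorded without their positions, which must then be inferred from the measurements. This paper determines how many measurements are needed. We observe $p$ noisy replicates of a Matérn-type Gaussian field at the $n$ sites of a periodic $d$-dimensional grid whose labels have been shuffled. The minimax probability of misidentifying the neighbors of a site is $\exp\{-(1+o(1))pI_n\}$, with $I_n$ explicit, and exact recovery of the layout has a sharp threshold at $p=(\log n)/I_n$. A multi-scale estimator attains both limits in $O(n^2p)$ operations, with polynomially fewer replicates than the nearest-neighbor rule requires. Below the threshold we find the optimal spatial resolution up to a factor $n^{o(1)}$. The results cover every smoothness $\nu>0$ when $d\ge2$, and $\nu>1/4$ when $d=1$.

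## 1. Introduction

Nearby locations tend to give similar measurements, so data can reveal where they were collected. This principle is used to locate sensors [Patwari and Hero (2004)], to calibrate cameras [Censi and Scaramuzza (2013)] and to order biological samples along a cycle [Khoo et al. (2024)]. Le Roux et al. (2007) asked whether the arrangement of randomly permuted pixels can be learned from a small number of images. They found experimentally that about a thousand images approximately locate a thousand pixels. We study the corresponding statistical question: how many noisy replicates of a random field are necessary and sufficient to recover its layout?

Several theories address related problems. Bagaria et al. (2020) and Ding et al. (2021) found sharp thresholds for a hidden cycle and a hidden nearest-neighbor graph with independent edge weights. Giraud, Issartel and Verzelen (2023) and Cai and Ma (2024) obtained rates for one-dimensional localization and ordering from a similarity matrix with independent errors. Khoo et al. (2024) analyzed spectral ordering on a smooth curve under bounded noise. Data of our form arise in the latent variable models of Lawrence (2005) and Whiteley, Gray and Rubin-Delanchy (2022); the latter prove consistency of principal components when $p/n\to\infty$. Closest to our setting, Han, Rigollet and Stepaniants (2023) estimate a permutation of a Gaussian covariance matrix. Their rates are worst-case over covariance matrices, for a Frobenius loss, and their estimators are not known to be computable in polynomial time. To our knowledge, neither the threshold nor its order was known for a noisy random field.

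We find the threshold, including its constant. For an Ornstein–Uhlenbeck process on a circle it has order $n^{3/2}\log n$. For a planar field of the same smoothness it has order $n^{2/3}\log n$. The nearest-neighbor rule needs at least order $n^2$ and $n$ replicates in these two cases. The gain arises because neighbors are best identified through the gradient of the field, estimated by pooling many surrounding sites. Pooling requires knowing roughly where those sites are. Our estimator resolves this circularity by building local coordinates at a decreasing sequence of scales.

The lower bound has three parts. We first reduce the exchange of two sites to a sign test for one pair of correlated Gaussian variables. We then compute their correlation in the Fourier basis. Finally we show that the tests for order $n$ disjoint pairs of sites are nearly independent.

Some ingredients are borrowed. Diagonalizing a signal-plus-noise covariance to find the informative frequencies is a technique from volatility estimation [Gloter and Jacod (2001) and Tao, Wang and Zhou (2013)], as is weighted local averaging [Jacod et al. (2009)]. Averaging over clusters to denoise latent distances appears in Fefferman et al. (2020) and Huang, Jiradilok and Mossel (2026). Our initial coordinates come from classical scaling [Torgerson (1952)]. The exponential form of the risk, and refinement of a crude initial estimate, follow work on block models [Zhang and Zhou (2016) and Gao et al. (2017)].

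Section 2 describes the model and the estimator. Section 3 gives upper bounds and Section 4 the matching lower bounds. Section 5 evaluates the threshold in examples. The theorems are proved in Section 6, and the supporting propositions in two appendices.

## 2. Layout estimation

### 2.1. The model set-up

Let $m\ge5$ and $n=m^d$, and let $\mathbb G$ be the grid of spacing $1/m$ on the torus $\mathbb R^d/\mathbb Z^d$. Points of the torus are identified with their shortest representatives. Let $X_1,\dots,X_p$ be independent centered Gaussian fields with

$$
\operatorname{Cov}\{X_j(x),X_j(x')\}=\sum_{\omega\in2\pi\mathbb Z^d}\lambda(\omega)\cos\{\omega\cdot(x-x')\}.
$$

Their semivariogram is $\gamma(x)=\sum_\omega\lambda(\omega)(1-\cos\omega\cdot x)$. A *layout* is a bijection $z$ from the items $\{1,\dots,n\}$ to $\mathbb G$. The layout is unknown, and we observe

$$
Y_{aj}=X_j(z_a)+\varepsilon_{aj},\qquad a\le n,\quad j\le p, \tag{1}
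$$

where the errors are i.i.d. $N(0,\kappa^2)$ and independent of the fields.

We estimate the neighbor sets $\mathcal N_a=\{b:|z_b-z_a|=1/m\}$. The graph they define determines $z$ up to a translation and a signed permutation of coordinates. Indeed, two edges at a vertex are collinear exactly when they lie on no common 4-cycle, and opposite sides of a 4-cycle are parallel. Directions chosen at one vertex therefore propagate to all others.

The spectrum will satisfy $\lambda(\omega)\sim A|\omega|^{-\beta}$, where $\beta=2\nu+d$. Put

$$
H=\min(\nu,1),\qquad h=\Big(\frac{\kappa^2}{An}\Big)^{1/\beta},\qquad L=mh\asymp m^{2\nu/\beta}.
$$

Noise dominates the field at scales below $h$, which is $L$ grid steps. Near zero we have $\gamma(x)\sim G(|x|)$ (Lemma 11), where

$$
G(r)=\begin{cases}Ac_0r^{2\nu},&\nu<1,\\ \tfrac12A(2\pi)^{-d}V_d\,r^2\log(1/r),&\nu=1,\\ \tfrac12r^2\sum_\omega\omega_1^2\lambda(\omega),&\nu>1.\end{cases}
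$$

Here $V_d$ is the volume of the unit ball and $c_0=(2\pi)^{-d}\int(1-\cos\omega_1)|\omega|^{-\beta}d\omega$. The difficulty of the problem is governed by

$$
J_n=\sum_\omega\frac{\omega_1^2\lambda(\omega)^2}{\lambda(\omega)+\kappa^2/n},\qquad I_n=\frac{J_n}{4\kappa^2m^2}. \tag{2}
$$

The quantity $J_n$ is the variance of a partial derivative of the Wiener-filtered field under white noise of intensity $\kappa^2/n$.

### 2.2. Estimator

Choose a filter $\psi(y)=y\,\psi_0(|y|)$ on $\mathbb R^d$, with $\psi_0$ smooth and supported in $(1/R,R)$ for some $R>1$. Write $\psi_1$ for its first coordinate, and require

$$
c_\psi=-\int|y|^{2H}\partial_1\psi_1(y)\,dy>0.
$$

Choose also integers $K$ and $M$, constants $r_0<1/R$ and $\eta\in(0,1)$, and scales $\ell_k=\rho^{-k}$, $k=1,\dots,K$. Split the replicates into $K$ batches of size $\lfloor\eta p/K\rfloor$ and a last batch containing the rest. Sums over $j$ below run over the current batch, whose size is $q$.

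Fix an item $a$ and write $x_b=z_b-z_a$. A *chart* is a set $S$ of items with coordinates $y_b\in\mathbb R^d$, $b\in S$. It is meant to approximate the $x_b$ up to a common orthogonal map.

*Initial chart.* With the first batch and $\ell=\ell_1$, set

$$
D_{bc}=\ell\left[\frac{\{(2q)^{-1}\sum_j(Y_{bj}-Y_{cj})^2-\kappa^2\}_+}{G(\ell)}\right]^{1/(2H)},\qquad \Pi_{bc}=\frac{D_{ab}^2+D_{ac}^2-D_{bc}^2}{2\ell^2}.
$$

Let $S=\{b:D_{ab}\le3R\ell\}$. For $i=1,\dots,d$ in turn, choose $b_i\in S$ to minimize $\max_{k\le i}|\Pi_{b_ib_k}-1(i=k)|$. Put $y_b=\ell(\Pi_{bb_1},\dots,\Pi_{bb_d})$.

*Refinement.* Given a chart at scale $\ell$, let $S^\circ=\{b\in S:\ell/R\le|y_b|\le R\ell\}$. With the next batch, form

$$
w_b=\psi(y_b/\ell)-\frac1{|S^\circ|}\sum_{c\in S^\circ}\psi(y_c/\ell),\qquad Z_j=\frac1{n\ell^d}\sum_{b\in S^\circ}w_bY_{bj}.
$$

The items of $S$ with $|y_b|\le r_0\ell$ are the *candidates*. They receive new coordinates

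$$
y_b'=\frac{\ell}{c_\psi G(\ell)\,q}\sum_jZ_j(Y_{bj}-Y_{aj}). \tag{3}
$$

The candidates with $|y'_b|\le3R\ell/\rho$ form the chart at scale $\ell/\rho$. After $K-1$ refinements we have a chart at scale $\ell_K$. We apply (3) to it once more, using the last batch.

*Decoding.* Put $\tilde u_b=my'_b$, and let $\mathcal W$ be the set of candidates with $|\tilde u_b|\le3M$. Minimize

$$
\sum_{b\in\mathcal W}|\tilde u_b-O'u'_b-\tau|^2 \tag{4}
$$

over orthogonal $O'$, over $\tau\in\mathbb R^d$, and over injections $u':\mathcal W\to\{u\in\mathbb Z^d:|u|\le4M\}$. The estimator is

$$
\hat{\mathcal N}_a=\{b\in\mathcal W:|u'_b-u'_a|=1\}.
$$

We also let $\hat b_a$ be the candidate other than $a$ with the smallest $|y'_b|$. If any step is undefined, the output is arbitrary.

Problem (4) is a bounded number of Procrustes problems of bounded size. Each item thus costs $O(np)$ operations, and the total is $O(n^2p)$.

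## 3. Asymptotic theory for the layout estimator

We write $P_z$ for the law of the data under layout $z$, and impose the following conditions.

**A1.** The spectrum $\lambda\ge0$ is invariant under permutations and sign changes of coordinates. For some $\nu>0$ and $A\in(0,\infty)$, $|\omega|^{2\nu+d}\lambda(\omega)\to A$ as $|\omega|\to\infty$.

**A2.** $4\nu+d>2$.

**A3.** The dimension $d$, the spectrum $\lambda$ and the noise level $\kappa>0$ are fixed and known, while $m\to\infty$ and $p=p_n$.

Condition A1 includes all periodic Matérn fields. Condition A2 is automatic for $d\ge2$. Under these conditions, Lemma 10 gives

$$
I_n\sim\begin{cases}\dfrac{\pi V_d}{4\beta(2\pi)^d\sin\{2\pi(1-\nu)/\beta\}}\,L^{-d-2},&\nu<1,\\[3mm] \dfrac{AV_d}{4(d+2)(2\pi)^d\kappa^2}\,\dfrac{\log n}{m^2},&\nu=1,\\[3mm] \dfrac{\sum_\omega\omega_1^2\lambda(\omega)}{4\kappa^2m^2},&\nu>1.\end{cases} \tag{5}
$$

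**Theorem 1.** *Assume A1–A3 and $pI_n\to\infty$. For each $\epsilon\in(0,1)$ the tuning parameters can be chosen so that, for large $n$,*

$$
\max_z\max_aP_z(\hat{\mathcal N}_a\ne\mathcal N_a)\le\exp\{-(1-\epsilon)pI_n\}.
$$

*In particular, if $\liminf pI_n/\log n>1$, the whole graph is recovered with probability tending to one.*

With fewer replicates one can still find an item close to $a$. Define

$$
r_{n,p}=\max\{m^{-1},\,(pJ_n)^{-1/2},\,p^{-1/(2H)}\}.
$$

**Theorem 2.** *Assume A1–A3 and $p\ge n^{\tau_0}$ for some $\tau_0>0$. For each $\epsilon>0$ the tuning parameters can be chosen so that*

$$
\max_z\max_aP_z\big(|z_{\hat b_a}-z_a|>n^\epsilon r_{n,p}\big)=O(1/n).
$$

**Remark 1.** Direct comparison of distances is polynomially less efficient. Place items $a,b,c$ at three consecutive collinear sites. Their covariance matrix has eigenvalues at least $\kappa^2$, and exchanging $b$ and $c$ changes it by $O(G(1/m))$. The Kullback–Leibler divergence between the two laws of the three data vectors is therefore $O(pG(1/m)^2)$. If this tends to zero, the data vector of $a$ is closer to that of $c$ than to that of $b$ with probability $1/2+o(1)$. Thus the nearest-neighbor rule needs at least order $G(1/m)^{-2}$ replicates, which exceeds $1/I_n$ by a power of $n$.

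## 4. Optimal convergence rate

The next two theorems apply to all estimators, whatever their computational cost. Let $\Phi$ denote the standard normal distribution function.

**Theorem 3.** *Assume A1–A3.*

*(i) For any sequence $p$,*

$$
\inf_{\check{\mathcal N}}\max_z\frac1n\sum_aP_z(\check{\mathcal N}_a\ne\mathcal N_a)\ge\Phi\Big(-\sqrt{(2+o(1))pI_n}\Big).
$$

*(ii) If $\limsup pI_n/\log n<1$, then*

$$
\sup_{\check{\mathcal N}}\min_zP_z(\check{\mathcal N}_a=\mathcal N_a\text{ for all }a)\to0.
$$

**Theorem 4.** *Assume A1–A3 and fix $\epsilon>0$. Any estimator $\check b\ne a$ satisfies*

$$
\max_zP_z\big(|z_{\check b}-z_a|>n^{-\epsilon}r_{n,p}\big)\ge\tfrac12-o(1).
$$

**Remark 2.** By Theorems 1 and 3, the expected fraction of wrong neighbor sets can tend to zero if and only if $pI_n\to\infty$. Its minimax value is then $\exp\{-(1+o(1))pI_n\}$. Exact recovery has the sharp threshold

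$$
p_n^*=(\log n)/I_n.
$$

Theorems 2 and 4 identify $r_{n,p}$ as the optimal resolution up to $n^{o(1)}$. For $\nu<1$ it has three regimes. It equals $p^{-1/(2\nu)}$ until $p\asymp L^d$, has order $h^{1-\nu}p^{-1/2}$ until $p\asymp L^{d+2}$, and equals the grid spacing thereafter.

### 4.1. Model transformation

Index the $j$th replicate by sites and call it $Y^{(j)}$. Let $\Sigma$ be its covariance matrix and $\Omega=\Sigma^{-1}$. Put $\mathcal B=\{2\pi k:k\in\mathbb Z^d,\ -m/2<k_i\le m/2\}$. The Fourier vectors $n^{-1/2}(e^{i\omega\cdot x})_{x\in\mathbb G}$, $\omega\in\mathcal B$, diagonalize $\Sigma$. The eigenvalues are $\kappa^2\{1+g(\omega)\}$, where

$$
g(\omega)=n\kappa^{-2}\sum_{k\in\mathbb Z^d}\lambda(\omega+2\pi mk).
$$

Consider exchanging the items at the sites $x$ and $x+\Delta e_1$. Let $v$ be the unit vector with entries $2^{-1/2}$ and $-2^{-1/2}$ at these sites. The exchange acts as the reflection $I-2vv^T$. Write $\Sigma_v=v^T\Sigma v$ and $\Omega_v=v^T\Omega v$, and define $U,V\in\mathbb R^p$ by

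$$
U_j=v^TY^{(j)},\qquad V_j=\Omega_vU_j-v^T\Omega Y^{(j)}.
$$

Expanding the quadratic form shows that the log-likelihood ratio of the exchanged layout to the true one is $-2\langle U,V\rangle$. With $\theta=\theta(\Delta)=\Sigma_v\Omega_v-1$,

$$
\operatorname{Var}U_j=\Sigma_v,\qquad\operatorname{Cov}(U_j,V_j)=\theta,\qquad\operatorname{Var}V_j=\Omega_v\theta. \tag{6}
$$

The squared moduli of the Fourier coefficients of $v$ are $\mu(\omega)=(1-\cos\omega_1\Delta)/n$, and they sum to one. Set

$$
g_1=\sum_{\mathcal B}\mu g=\frac{\gamma(\Delta e_1)}{\kappa^2},\qquad g_2=\sum_{\mathcal B}\frac{\mu g^2}{1+g}.
$$

Then $\Sigma_v=\kappa^2(1+g_1)$ and $\Omega_v=\kappa^{-2}(1-g_1+g_2)$, so that

$$
\theta=(1+g_1)g_2-g_1^2. \tag{7}
$$

### 4.2. Lower bound for one exchange

Let $v_x$ denote the vector $v$ for the edge $\{x,x+e_1/m\}$.

**Proposition 5.** *Assume A1–A3.*

*(a) Every test between two layouts differing by the above exchange has average error probability at least $\Phi(-\sqrt{p\theta(\Delta)})$.*

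*(b) We have $\theta(1/m)\sim2I_n$. For small $\Delta$, $\theta(\Delta)\le C\min\{G(\Delta),\Delta^2J_n\}$.*

*(c) We have $\sum_{x\in\mathbb G}\{v_x^T(\Omega-\kappa^{-2}I)v_0\}^2=o(I_n)$.*

Parts (a) and (b) give the exponent of the risk. Part (c) says that different exchanges interact weakly, which leads to the threshold $\log n$.

## 5. Examples

For the periodic Ornstein–Uhlenbeck process, $d=1$ and $\lambda(\omega)=A/(\alpha^2+\omega^2)$. Formula (5) gives

$$
p_n^*\sim8(\kappa^2/A)^{3/2}n^{3/2}\log n.
$$

For planar images with $\lambda(\omega)=A(\alpha^2+|\omega|^2)^{-\nu-1}$, the thresholds are as follows.

| Smoothness | Threshold $p_n^*$ | Lower bound for the nearest-neighbor rule |
|---|---|---|
| $\nu=1/2$ | $24\sqrt3\,(\kappa^2/A)^{4/3}n^{2/3}\log n$ | order $n$ |
| $0<\nu<1$ | order $n^{2\nu/(\nu+1)}\log n$ | order $n^{2\nu}$ |
| $\nu=1$ | $64\pi(\kappa^2/A)\,n$ | order $n^2/\log^2n$ |
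| $\nu>1$ | $4\kappa^2n\log n/\sum_\omega\omega_1^2\lambda(\omega)$ | order $n^2$ |

Thus, for every $\nu<1$, far fewer images than pixels suffice to place every pixel exactly.

These statements are asymptotic, and the constant in the running time grows quickly as $\epsilon$ decreases. We do not treat boundaries, an unknown spectrum, or the case $d=1$, $\nu\le1/4$.

## 6. Proofs

The letters $C$ and $c$ denote positive constants that do not depend on $n$, $p$, $z$ or $a$. We use Bernstein's inequality in the following form [Vershynin (2018), Sections 2.7–2.8]. For i.i.d. centered Gaussian pairs $(U_j,V_j)$ and $0<s\le q$,

$$
P\Big\{\Big|\frac1q\sum_{j=1}^qU_jV_j-EU_1V_1\Big|>C\sqrt{EU_1^2\,EV_1^2\,s/q}\Big\}\le2e^{-s}. \tag{8}
$$

Near zero, $G$ is increasing and $G(r)\ge cr^{2H}\ge cr^{2\nu}$. Lemma 10 shows that

$$
J_n\asymp G(h)/h^2,\qquad I_n\asymp G(h)/L^2,\qquad G(1/m)^2+m^{-4\nu}=o(I_n). \tag{9}
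$$

### 6.1. Proofs of Theorems 1 and 2

Call a chart at scale $\ell$ *$\delta$-accurate* if

$$
\{b:|x_b|\le2R\ell\}\subset S\subset\{b:|x_b|\le4R\ell\}
$$

and $\max_{b\in S}|y_b-Ox_b|\le\delta\ell$ for some orthogonal matrix $O$. Define

$$
Q_\psi=-\iint\psi_1(y)\psi_1(y')|y-y'|^{2H}dy\,dy',\qquad N_\psi=\int\psi_1^2.
$$

The following four propositions are proved in Appendix I. In the first, we condition on the chart, which is independent of the current batch.

**Proposition 6.** *Let $h\le\ell\to0$ and $\delta_n\to0$. The following hold uniformly over $\delta_n$-accurate charts at scale $\ell$.*

*(a) $\operatorname{Cov}(Z_j)=\{Q_\psi G(\ell)+N_\psi\kappa^2/(n\ell^d)\}(I+o(1))$, and this matrix is $O(G(\ell))$.*

*(b) For every $\epsilon>0$ there is $r>0$, depending only on $\epsilon$, $\psi$ and $\lambda$, with the following property. For large $n$, all candidates with $|x_b|\le r\ell$ satisfy $|Ey'_b-Ox_b|\le\epsilon|x_b|$.*

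*(c) For $0<s\le q$,*

$$
P\big\{|y'_b-Ey'_b|>C\ell\sqrt{s/(qG(\ell))}\big\}\le2de^{-s}.
$$

Fix $r_0<1/R$ so that (b) holds with $\epsilon=1/10$ and $r=2r_0$. For large $n$, this range covers all candidates.

**Proposition 7.** *Suppose that $\rho\to\infty$, $\ell_K\ge h$, $s\ge1$ and $s\rho^4=o(pG(\ell_K))$. There is a sequence $\delta_n\to0$ such that the chart at scale $\ell_K$ is $\delta_n$-accurate with probability at least $1-Cn^2e^{-s}$.*

**Proposition 8.** *For every $\eta>0$ there is a filter with $c_\psi>0$ such that $\liminf J_n(\psi)/J_n>1-\eta$, where*

$$
J_n(\psi)=\frac{c_\psi^2G(h)^2}{h^2\{Q_\psi G(h)+N_\psi Ah^{2\nu}\}}.
$$

**Proposition 9.** *Fix $\eta\in(0,1)$ and let $M$ be large enough. Let $\mathcal U\subset\mathbb Z^d$ contain all lattice points of norm at most $2M$ and none of norm above $4M$. Suppose that an injection $\phi:\mathcal U\to\mathbb Z^d$ and an isometry $\Lambda$ of $\mathbb R^d$ satisfy*

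$$
\sum_{u\in\mathcal U}|\phi(u)-\Lambda(u)|^2\le2-\eta.
$$

*Then, for $u\in\mathcal U$, $|\phi(u)-\phi(0)|=1$ if and only if $|u|=1$.*

**Proof of Theorem 1.** Write $t=pI_n$. Choose $\eta$ with $(1-\eta)^5>1-\epsilon$, and take $\psi$ from Proposition 8.

*Step 1: Reach the scale $h$.* Take $K>d/\nu$, $\rho=h^{-1/K}$ and $s=t\log n$. Since $h^{-1}\asymp m^{d/\beta}$ and $L\asymp m^{2\nu/\beta}$, (9) gives

$$
\frac{s\rho^4}{pG(h)}\asymp\frac{\rho^4\log n}{L^2}\to0.
$$

By Proposition 7, the chart at scale $h$ is $o(1)$-accurate except with probability $Cn^2e^{-s}\le e^{-2t}$. Condition on such a chart. The last batch has size $q\ge(1-\eta)p$. Put $u_b=mx_b\in\mathbb Z^d$.

*Step 2: Exclude distant candidates.* Apply Proposition 6(c) with deviation parameter $ct|u_b|^2$. This parameter is at most $q$, because $|u_b|\le2r_0L$ and $tL^2\asymp pG(h)=o(q)$. For a small enough $c$, (9) gives

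$$
P(|\tilde u_b-E\tilde u_b|>|u_b|/10)\le2de^{-ct|u_b|^2}.
$$

Choose $M$ large enough for Proposition 9, with $16cM^2\ge3$. Summing over lattice points, we find that outside an event of probability $e^{-2t}$, every candidate with $|u_b|>4M$ has $|\tilde u_b|\ge0.8|u_b|>3M$.

*Step 3: Control nearby candidates.* The items with $|u_b|\le4M$ are all candidates, and their number is a constant. By (3),

$$
\tilde u_b=Ou_b+\xi_b-\xi_a+e_b,\qquad\xi_b=\frac L{c_\psi G(h)q}\sum_jZ_j\varepsilon_{bj},
$$

where

$$
e_b=\frac L{c_\psi G(h)q}\sum_jZ_j\{X_j(z_b)-X_j(z_a)\}-Ou_b.
$$

Proposition 6(b) gives $Ee_b=o(1)$. By (8) and Proposition 6(a), except with probability $Ce^{-s}$,

$$
|e_b-Ee_b|\le CL\sqrt{\frac{G(4M/m)\,s}{G(h)\,q}}\le C\sqrt{G(4M/m)\log n}=o(1).
$$

Candidates lie outside $S^\circ$, so their errors are independent of the $Z_j$. Given the $Z_j$, the $\xi_b$ are therefore i.i.d. centered Gaussian vectors with covariance matrix

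$$
\frac{\kappa^2L^2}{c_\psi^2G(h)^2q^2}\sum_jZ_jZ_j^T.
$$

Note that $\kappa^2/(nh^d)=Ah^{2\nu}$. By (8) and Propositions 6(a) and 8, except with probability $Ce^{-s}$, the norm of this matrix is at most

$$
(1+o(1))\frac{\kappa^2m^2}{qJ_n(\psi)}\le\frac1{4(1-\eta)^3t}.
$$

A chi-square variable with $k$ degrees of freedom exceeds $y$ with probability at most $\eta^{-k/2}e^{-(1-\eta)y/2}$. Hence, except with probability $Ce^{-(1-\eta)^5t}$, the sum of the $|\xi_b|^2$ is at most $(1-\eta)/2$. In that case, for large $n$,

$$
\sum_{|u_b|\le4M}|\tilde u_b-Ou_b+\xi_a|^2\le\frac{2-\eta}4. \tag{10}
$$

*Step 4: Decode.* By (10), $|\tilde u_b-Ou_b|\le2$ for nearby items. Together with Step 2, this shows that $\mathcal U=\{u_b:b\in\mathcal W\}$ is as in Proposition 9. The true assignment is feasible in (4), so the minimum is at most $(2-\eta)/4$. The triangle inequality in $\ell^2(\mathcal W)$ gives

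$$
\sum_{b\in\mathcal W}|O'u'_b+\tau-Ou_b+\xi_a|^2\le2-\eta.
$$

Proposition 9, applied to $\phi(u_b)=u'_b$, yields $\hat{\mathcal N}_a=\mathcal N_a$. The exceptional probabilities sum to at most $e^{-(1-\epsilon)t}$ for large $n$. A union bound over $a$, with $\epsilon$ small, proves the last assertion. ∎

**Proof of Theorem 2.** Take any admissible filter, $\eta=1/2$ and $0<\epsilon'<\min(\tau_0,2H\epsilon)$. Put

$$
\ell_*=\max\{h,(n^{\epsilon'}/p)^{1/(2H)}\},\qquad\rho=\ell_*^{-1/K},\qquad s=3\log n.
$$

Then $\ell_*\to0$ and $pG(\ell_*)\ge cn^{\epsilon'}$. For a large fixed $K$ we have $\rho^4\le Cn^{\epsilon'/2}$, so Proposition 7 applies. By Proposition 6, with probability $1-O(1/n)$, all candidates in the last refinement satisfy

$$
|y'_b-Ox_b|\le|x_b|/10+\Delta_*,\qquad\Delta_*=C\ell_*\sqrt{\frac{\log n}{pG(\ell_*)}}.
$$

The neighbors of $a$ are candidates, so $|x_{\hat b_a}|\le C(1/m+\Delta_*)$. If $\ell_*=h$, then $\Delta_*\asymp\{\log n/(pJ_n)\}^{1/2}$ by (9). Otherwise $\Delta_*\le\ell_*=n^{\epsilon'/(2H)}p^{-1/(2H)}$. In both cases $\Delta_*=o(n^\epsilon r_{n,p})$. ∎

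### 6.2. Proofs of Theorems 3 and 4

For an item $a$ and a shift $\Delta$, let $z^+$ be obtained from $z$ by exchanging $a$ with the item at $z_a+\Delta e_1$. The map $z\mapsto z^+$ is a bijection on layouts.

**Proof of Theorem 3(i).** Take $\Delta=1/m$. The item at $z_a-e_1/m$ is a neighbor of $a$ under $z$ but not under $z^+$. An estimator of $\mathcal N_a$ therefore gives a test between these two layouts. Apply Proposition 5(a) and (b), and average over $z$ and $a$. ∎

**Proof of Theorem 3(ii).** Extra replicates can be ignored, so we may assume $pI_n\sim(1-\epsilon)\log n$ for some $\epsilon>0$. Write $\theta=\theta(1/m)$, so that $p\theta\sim2(1-\epsilon)\log n$.

*Step 1: Reduce to the likelihood.* Give $z$ the uniform prior. The induced prior on graphs is uniform. By Section 2.1 and A1, the likelihood depends only on the graph. The Bayes rule thus maximizes the likelihood, and it fails whenever some exchange strictly increases the likelihood.

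Fix a set $F$ of at least $n/3$ disjoint edges parallel to $e_1$. For $e\in F$, let $v_e$, $U_e$ and $V_e$ be as in Section 4.1. It suffices to prove that $\min_{e\in F}\langle U_e,V_e\rangle<0$ with probability tending to one.

*Step 2: Separate independent noise variables.* Write $U_e=\zeta_e+S_e$, where $\zeta_e$ comes from the errors and $S_e$ from the fields. The $v_e$ are orthonormal, so the $\zeta_e$ are i.i.d. $N(0,\kappa^2I_p)$. The coordinates of $S_e$ have variance $\gamma(e_1/m)=o(1)$.

The coefficient of $\zeta_e$ in $V_e$ is zero. Hence

$$
V_e=W_e+B_e,\qquad B_e=-\sum_{f\in F\setminus\{e\}}(v_f^T\Omega v_e)\zeta_f,
$$

where the family $(W_e)$ is independent of the family $(\zeta_e)$. By Proposition 5(c), the coordinates of $B_e$ have variance $o(\theta)$, uniformly in $e$. By (6) and $\Omega_v\to\kappa^{-2}$, those of $W_e$ have variance $(1+o(1))\theta/\kappa^2$.

*Step 3: Bound the dependent terms.* We have

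$$
\langle U_e,V_e\rangle=\langle\zeta_e,W_e\rangle+\langle\zeta_e,B_e\rangle+\langle S_e,V_e\rangle.
$$

The three means are $0$, $0$ and $p\theta$. In each of the last two terms, the product of the coordinate variances is $o(\theta)$. Apply (8) with $s=2\log n\asymp p\theta$. With probability $1-O(1/n)$, simultaneously for all $e$,

$$
\langle\zeta_e,B_e\rangle+\langle S_e,V_e\rangle=(1+o(1))p\theta,\qquad\kappa^2|W_e|^2=(1+o(1))p\theta.
$$

*Step 4: Take the minimum.* Given $(W_e)$, the variables $\langle\zeta_e,W_e\rangle/(\kappa|W_e|)$ are i.i.d. standard normal. Their minimum is $-(1+o_P(1))\sqrt{2\log n}$. Therefore

$$
\min_e\langle U_e,V_e\rangle=p\theta\{1-(1-\epsilon)^{-1/2}+o_P(1)\},
$$

which is negative with probability tending to one. ∎

**Proof of Theorem 4.** Put $r=n^{-\epsilon}r_{n,p}$, which tends to zero. The claim is trivial if $r<1/m$. Otherwise, choose a multiple $\Delta$ of $1/m$ in $(2r,3r]$. The sets of other items within distance $r$ of $a$ under $z$ and under $z^+$ are disjoint. By Proposition 5(a), it suffices to show that $p\theta(\Delta)\to0$.

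Since $r\ge1/m$, one of the last two terms attains the maximum defining $r_{n,p}$. Accordingly, either $p\Delta^2J_n\le9n^{-2\epsilon}$ or $pG(\Delta)\le Cn^{-2H\epsilon}\log n$. Proposition 5(b) completes the proof. ∎

## Appendix I: Proofs of Propositions 6–9

### I.1. Two spectral lemmas

**Lemma 10.** *Under A1–A3,*

$$
J_n\sim\frac{Ah^{2\nu-2}}{(2\pi)^d}\int\frac{\omega_1^2\,d\omega}{|\omega|^\beta(1+|\omega|^\beta)}\quad(\nu<1),\qquad J_n\sim\frac{2G(h)}{h^2}\quad(\nu\ge1).
$$

*Moreover, (5) and (9) hold.*

*Proof.* We have $\kappa^2/n=Ah^\beta$. The summand in (2) is at most $C|\omega|^2\min(|\omega|^{-\beta},h^{-\beta}|\omega|^{-2\beta})$.

For $\nu<1$, the ranges $|h\omega|\le\delta$ and $|h\omega|\ge1/\delta$ contribute at most $Ch^{2\nu-2}(\delta^{2-2\nu}+\delta^{4\nu+d-2})$. The rest is a Riemann sum in $h\omega$. In polar coordinates, the integral equals

$$
V_d\int_0^\infty\frac{r^{1-2\nu}}{1+r^\beta}\,dr=\frac{\pi V_d}{\beta\sin\{2\pi(1-\nu)/\beta\}}.
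$$

For $\nu=1$,

$$
J_n=\sum_{|\omega|\le1/h}\omega_1^2\lambda(\omega)+O(1)\sim A(2\pi)^{-d}V_d\log(1/h).
$$

For $\nu>1$, use monotone convergence.

This proves (5) and the first two relations in (9). The third is immediate for $\nu\ge1$. For $\nu<1$ it follows from $2\nu(d+2)/\beta<4\nu$, which is A2. ∎

For $T\ge1$, split $\gamma=\gamma^-+\gamma^+$ according to whether $|\omega|\le T/\ell$ or not. Put $f_{\ell,T}(y)=\gamma^-(\ell y)/G(\ell)$.

**Lemma 11.** *As $\ell\to0$, $f_{\ell,T}$ converges in $C^1$ on compact sets to a radial function $f_T$. Its Hessian is eventually bounded by a constant $C_T$. As $T\to\infty$, $f_T(y)\to|y|^{2H}$ uniformly. Consequently $\gamma(\ell y)/G(\ell)\to|y|^{2H}$ uniformly on compact sets.*

*Proof.* The Hessian is bounded by $G(\ell)^{-1}\sum_{|\ell\omega|\le T}\lambda(\omega)|\ell\omega|^2\le C_T$. For $\nu<1$, Riemann sums give

$$
f_T(y)=\frac1{c_0(2\pi)^d}\int_{|\omega|\le T}(1-\cos\omega\cdot y)|\omega|^{-\beta}d\omega.
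$$

The range $|\ell\omega|\le\delta$ contributes only $O(\delta^{2-2\nu})$ to the function and its gradient. The integral over all of $\mathbb R^d$ gives $|y|^{2\nu}$.

For $\nu\ge1$, expand the cosine to second order. The symmetry in A1 gives the limit $f_T(y)=|y|^2$, since $\sum_{|\ell\omega|\le T}\lambda(\omega)|\ell\omega|^4=o(G(\ell))$.

The last claim follows from $\gamma^+\le C(\ell/T)^{2\nu}\le CT^{-2\nu}G(\ell)$. ∎

### I.2. Proof of Proposition 6

Because $\psi(Oy)=O\psi(y)$, we may assume that $O=I$. Translate so that $z_a=0$. Regard the weights as a function $w(x)$ on $\mathbb G$, equal to zero off $S^\circ$. They sum to zero and vanish for $|x|>4R\ell$.

Since $m\ell\ge L\to\infty$, we have $|S^\circ|\asymp n\ell^d$. The filter is odd and Lipschitz, so the average subtracted in the definition of $w_b$ is $O(\delta_n)$. Hence $\sup_x|w(x)-\psi(x/\ell)|\to0$.

*Part (a).* As the weights sum to zero,

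$$
\operatorname{Cov}(Z_j)=\frac1{(n\ell^d)^2}\Big\{-\sum_{x,x'}w(x)w(x')^T\gamma(x-x')+\kappa^2\sum_xw(x)w(x)^T\Big\}.
$$

Lemma 11 and Riemann sums give the formula. The limiting matrices are scalar by symmetry, and $Q_\psi>0$ by the expressions in Section I.4. Finally, $\kappa^2/(n\ell^d)\le Ah^{2\nu}\le CG(\ell)$.

*Part (b).* Let $x=x_b$. The errors of $a$ and $b$ do not enter $Z_j$, so

$$
\operatorname{Cov}(Z_j,Y_{bj}-Y_{aj})=\frac1{n\ell^d}\sum_{x'\in\mathbb G}w(x')\{\gamma(x')-\gamma(x'-x)\}. \tag{11}
$$

By Lemma 11 and Taylor's formula, the contribution of $\gamma^-$ is

$$
\frac{G(\ell)}\ell\{c_Tx+o(|x|)+O(C_T|x|^2/\ell)\},\qquad c_T=\int\psi_1\partial_1f_T=-\int f_T\,\partial_1\psi_1.
$$

Moreover, $c_T\to c_\psi$ as $T\to\infty$.

Now let $\Gamma(x')=\gamma^+(x')-\gamma^+(x'-x)$. Since $x$ is a grid point, the discrete Fourier coefficient of $\Gamma$ at $\omega\in\mathcal B$ has modulus at most

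$$
C|x||\omega|\{|\omega|^{-\beta}1(|\omega|>T/\ell)+m^{-\beta}\}.
$$

The last term accounts for aliasing. Put $\alpha_0=4\nu+d-2>0$. For large $n$ we have $m\ge T/\ell$, and Parseval's identity gives

$$
\frac1n\sum_{x'}\Gamma(x')^2\le C|x|^2(\ell/T)^{\alpha_0}.
$$

By the Cauchy–Schwarz inequality, the contribution of $\gamma^+$ to (11) is at most

$$
C|x|\ell^{-d/2}(\ell/T)^{\alpha_0/2}=C|x|\ell^{2\nu-1}T^{-\alpha_0/2}\le C|x|\frac{G(\ell)}\ell T^{-\alpha_0/2}.
$$

Choosing first $T$ large and then $r$ small proves (b).

*Part (c).* Apply (8) to each coordinate of (3), using part (a) and $\operatorname{Var}(Y_{bj}-Y_{aj})\le C$. ∎

### I.3. Proof of Proposition 7

First take $\ell=\ell_1$. The hypothesis gives $\sqrt{s/q}=o(\rho^{-2})=o(G(\ell))$. By (8), with probability at least $1-2n^2e^{-s}$, all pairwise estimates of $\gamma$ have error $o(G(\ell))$. On this event, Lemma 11 gives $D_{bc}=|z_b-z_c|+o(\ell)$ whenever $|z_b-z_c|\le8R\ell$.

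The function $\gamma$ is continuous, and it is positive away from zero because $\lambda(\omega)>0$ for all large $\omega$. As $\gamma(x)\sim G(|x|)$ near zero, $|x_b|>4R\ell$ implies $D_{ab}>3R\ell$. Thus $S$ satisfies the required inclusions, and $\Pi_{bc}=x_b\cdot x_c/\ell^2+o(1)$ on $S$.

Since $m\ell\to\infty$, every vector of length $\ell$ is within $o(\ell)$ of some $x_b$ with $b\in S$. By induction on $i$, each minimum defining $b_i$ is $o(1)$. The vectors $x_{b_i}/\ell$ are therefore within $o(1)$ of an orthonormal basis, and the first chart is $o(1)$-accurate.

Next suppose that the chart at scale $\ell=\ell_k$, $k<K$, is $o(1)$-accurate, and put $\ell'=\ell/\rho$. By Proposition 6(c), with probability at least $1-Cne^{-s}$, all candidates satisfy $|y'_b-Ey'_b|=o(\ell')$. Hence

$$
|y'_b-Ox_b|\le|x_b|/10+o(\ell').
$$

Every item with $|x_b|\le2R\ell'$ is a candidate and is retained. Every retained item has $|x_b|\le4R\ell'=o(\ell)$. For these items, Proposition 6(b) improves the error to $o(\ell')$. The next chart is thus $o(1)$-accurate. Since $K$ is fixed, induction completes the proof. ∎

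### I.4. Proof of Proposition 8

For $\nu\ge1$ take any nonzero $\psi_0\ge0$. Then $c_\psi=2\int y_1\psi_1>0$ and $Q_\psi=c_\psi^2/2$. As $h^{2\nu}=o(G(h))$, we obtain $J_n(\psi)\sim2G(h)/h^2\sim J_n$.

For $\nu<1$, let $\hat\psi(\omega)=\int\psi_1(y)\sin(\omega\cdot y)\,dy$. Define

$$
\langle f,f'\rangle_*=(2\pi)^{-d}\int ff'(1+|\omega|^{-\beta})\,d\omega,\qquad f_*(\omega)=\frac{\omega_1}{1+|\omega|^\beta}.
$$

Insert $c_0|y|^{2\nu}=(2\pi)^{-d}\int(1-\cos\omega\cdot y)|\omega|^{-\beta}d\omega$ into the definitions of $Q_\psi$ and $c_\psi$. This gives

$$
c_0Q_\psi=(2\pi)^{-d}\int\hat\psi^2|\omega|^{-\beta}d\omega,\qquad c_0Q_\psi+N_\psi=\|\hat\psi\|_*^2,\qquad c_0c_\psi=\langle\hat\psi,f_*\rangle_*.
$$

By Lemma 10,

$$
\frac{J_n(\psi)}{J_n}\to\frac{\langle\hat\psi,f_*\rangle_*^2}{\|\hat\psi\|_*^2\|f_*\|_*^2}.
$$

It remains to approximate $f_*$ by such transforms. First multiply $f_*$ by a smooth radial cutoff that vanishes near zero and infinity. The result approximates $f_*$ and is the sine transform of a Schwartz function of the form $y_1\varphi(|y|)$. Then cut off $\varphi$ near zero and infinity. The second error also tends to zero, since the sine transform of an odd function $k$ satisfies

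$$
\|\hat k\|_*^2\le C\int k^2+C\Big(\int|y||k|\Big)^2.
$$

This bound uses Plancherel's identity, $|\hat k(\omega)|\le|\omega|\int|y||k|$ and $\nu<1$. ∎

### I.5. Proof of Proposition 9

Let $O$ be the linear part of $\Lambda$, and let $\delta=CM^{-d/2}$. For a lattice vector $w$ with $|w|\le M$,

$$
\sum_{|u|\le M}|\phi(u+w)-\phi(u)-Ow|^2\le8.
$$

Hence $\operatorname{dist}(Ow,\mathbb Z^d)\le\delta$. Similarly, $|\phi(u_0)-\Lambda(u_0)|\le\delta$ for some $u_0\in\mathcal U$.

Write $O=O_0+E$, where $O_0$ is the nearest integer matrix, and assume $\delta<1/4$. Then $|Ee_i|\le\delta$. If $|kEe_i|\le\delta$ and $1\le k<M$, then $|(k+1)Ee_i|\le2\delta<1/2$. This length is therefore the distance from $(k+1)Oe_i$ to $\mathbb Z^d$, and so it is at most $\delta$. By induction, $\|E\|\le C\delta/M$.

The integer matrix $O_0^TO_0$ is close to $I$ and hence equals $I$. Thus $\Lambda_0(u)=\phi(u_0)+O_0(u-u_0)$ is an isometry of $\mathbb Z^d$, and $|\Lambda-\Lambda_0|\le C\delta$ on $\mathcal U$.

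If $\phi$ and $\Lambda_0$ differed at two points, the sum in the hypothesis would be at least $2(1-C\delta)^2>2-\eta$. So they differ at most at one point $u_1$, where they differ by at most 2. By injectivity, $\Lambda_0^{-1}\phi(u_1)\notin\mathcal U$. This point has norm above $2M$, and so $|u_1|>2M-2$. In particular $u_1\ne0$, $|u_1|\ne1$ and $|\phi(u_1)-\phi(0)|\ne1$. The conclusion follows. ∎

## Appendix II: Proof of Proposition 5

*Part (a).* If $\theta=0$, the two laws coincide. Otherwise, by symmetry, the likelihood ratio test has error probability $P(\langle U,V\rangle<0)$ under either layout. By (6), given $V$, the variable $\langle U,V\rangle$ is normal with mean and variance both equal to $|V|^2/\Omega_v$. The function $y\mapsto\Phi(-\sqrt y)$ is convex and $E|V|^2/\Omega_v=p\theta$. Jensen's inequality gives the bound.

*Part (b).* Let $\Delta=1/m$ and $g_0=n\lambda/\kappa^2$. By A1, $g=g_0+O(m^{-2\nu})$ uniformly on $\mathcal B$. The function $y\mapsto y/\sqrt{1+y}$ is 1-Lipschitz on $[0,\infty)$. Minkowski's inequality therefore gives

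$$
|\sqrt{g_2}-\sqrt{g_{20}}|\le Cm^{-2\nu},\qquad g_{20}=\kappa^{-2}\sum_{\omega\in\mathcal B}\{1-\cos(\omega_1/m)\}\frac{\lambda(\omega)^2}{\lambda(\omega)+\kappa^2/n}.
$$

For fixed $\delta>0$, the terms of $J_n$ with $|\omega|>\delta m$ sum to $O(m^{2-4\nu})$, which is $o(J_n)$ by (9). On the remaining terms,

$$
1-\cos(\omega_1/m)=(1+O(\delta^2))\,\omega_1^2/(2m^2).
$$

Hence $g_{20}\sim2I_n$. Now (7) and (9) give $g_2\sim\theta(1/m)\sim2I_n$.

For general $\Delta$, (7) gives $\theta\le Cg_2$, and $g_2\le g_1\le CG(\Delta)$. The inequality $1-\cos ky\le k^2(1-\cos y)$, applied with $k=m\Delta$, also gives $g_2\le C(m\Delta)^2I_n\le C\Delta^2J_n$.

*Part (c).* Take $\Delta=1/m$. In the Fourier basis,

$$
v_x^T(\Omega-\kappa^{-2}I)v_0=-\kappa^{-2}\sum_{\omega\in\mathcal B}\frac{\mu(\omega)g(\omega)}{1+g(\omega)}e^{i\omega\cdot x}.
$$

By Parseval's identity, the sum of squares is at most

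$$
\kappa^{-4}\sum_{\omega\in\mathcal B}\{1-\cos(\omega_1/m)\}\frac{\mu g^2}{1+g}.
$$

The terms with $|\omega|\le\delta m$ contribute at most $C\delta^2g_2\le C\delta^2I_n$. On the other terms $g=O(m^{-2\nu})$, so they contribute $O(m^{-4\nu})=o(I_n)$. Since $\delta$ is arbitrary, the proof is complete. ∎
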